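\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\widetilde{\varrho}}
\newcommand{\ot}{\overline{\vartheta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\np}{\nabla_h^\perp}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ka}{\mathcal{K}_{\rm all}}
\newcommand{\Kr}{\mathcal{K}_{\rm rad}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
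\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Fast rotating compressible fluids with gravity and centrifugal force:\\
the whole range of Mach and Froude numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier-Stokes-Fourier system in a rotating slab, with gravity and
with or without centrifugal force, when the Rossby, Mach and Froude numbers are
$\ep$, $\ep^m$ and $\ep^n$. For weak solutions and ill-prepared data, we identify
the limit $\ep\to0$ for all $m\ge1$ and $0\le n\le m$, strong stratification
included. Earlier results required $n\le m/2$ and, with the centrifugal force,
$m\ge2$. The limit changes across $2n=m+1$ and, with the centrifugal force, at
$m=1$ and across $\max\{m-2,2n-3\}=0$. In particular, we find the exact range of
validity of the Taylor-Proudman theorem. We also treat the barotropic system in the
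same range, where the centrifugal force produces a threshold at $m=3/2$. The proof
is a compensated compactness argument in the time frequency.
\end{abstract}

\noindent{\small\textbf{Keywords:} Navier-Stokes-Fourier system; Coriolis and
centrifugal forces; strong stratification; multi-scale limit; ill-prepared data;
compensated compactness.}

\section*{Notation and conventions}

We set $\Omega=\R^2\times(0,1)$, $x=(x_h,x_3)$ and $\B_l=B_l\times(0,1)$, where
$B_l=\{|x_h|<l\}$. Horizontal vectors are viewed as vectors of $\R^3$, so that
$\np=(-\p_2,\p_1,0)$ and $x_h^\perp=(-x_2,x_1,0)$. The angular derivative is
$D=x_h^\perp\cdot\nabla$, and $g$ is called \emph{radial} if $Dg=0$. We put
\[
\langle g\rangle=\int_0^1g\,dx_3,\qquad
[g]=\int_{\R^2}\big(g(x_h,1)-g(x_h,0)\big)\,dx_h .
\]
Integrals without a domain are over $\Omega$, and $L^p_TL^q=L^p(0,T;L^q)$. A star
denotes complex conjugation. Dot products and bilinear forms are extended to complex
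arguments \emph{without} conjugation.

\section{Contributions of the paper}

\subsection{The problem}

A heat-conducting compressible fluid in a rotating frame carries acoustic, inertial
and internal gravity waves. We study its motion under the scaling
\[
Ro=\ep,\qquad Ma=\ep^m,\qquad Fr=\ep^n,\qquad\qquad m\ge1,\quad 0\le n\le m .
\]
The gravitational potential is $G=-x_3$. The centrifugal potential is either
$F=|x_h|^2$, a case we refer to as $F\ne0$, or $F=0$. The endpoint $n=m$ is the
regime of \emph{strong stratification}. If $n>m$, or if $m<1$ and $F\neq0$, the
equilibrium densities no longer stay bounded and away from vacuum on compact sets.
For ill-prepared data the waves have amplitude of order one, and the difficulty is
to show that they leave no trace in the non-linear terms.

\subsection{Previous results}

For barotropic fluids without gravity, Feireisl, Gallagher and Novotn\'y \cite{FGN}
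treated $m=1$ and $F=0$. With G\'erard-Varet \cite{FGGN} they added the centrifugal
force, for $m>10$, and for $m=1$ with adiabatic exponent $\gamma>3$. Del Santo,
Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska \cite{DFSW2} considered gravity for
$F=0$, $m<2n\le m+1$ and $n<m$. The results on strong stratification
\cite{FLN,BFP} require well-prepared data.

For the Navier-Stokes-Fourier system with $F=0$, the range $1\le n<m/2$ was studied
in \cite{KMN}, and the case $m=1$ with non-singular gravity in \cite{KN}. The work
closest to ours is the thesis of Sbaiz \cite{Sb}, whose Chapters 2 and 3 are based
on \cite{DFSW1,DFSW2}. Its Theorems 1 and 2 give the limit for $n=m/2$, provided that
$F=0$ or $m\ge2$. The thesis leaves open the centrifugal force for $1\le m<2$, the
range $(m+1)/2<n<m$, and strong stratification.

More recently, Fanelli and Feireisl dealt with the scaling $m=2$, $n=1$ in a
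cylinder heated from the boundary; see the account in \cite[Section 1]{FGS}. A
general theory of three-scale limits, for smooth solutions, prepared data and
constant coefficient penalisations, is developed in \cite{DDM}. Two of our target
models are known from other settings. The three-dimensional quasi-geostrophic system
is a classical limit of the incompressible Boussinesq equations \cite{BB,EM}, and
Majda's layered model was derived in \cite{BBFOT} for a strongly stratified fluid
without rotation.

\subsection{Novelties}

Theorem \ref{th:main} covers all $m\ge1$ and $0\le n\le m$, for both choices of $F$,
under the constitutive assumptions of \cite{Sb}. The outcome is as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Range & Limit dynamics\\
\hline
$2n<m+1$, and $F=0$ or $m\ge2$ & columnar flow, governed by the systems of \cite{Sb}\\
$2n<m+1$, $F\ne0$, $1<m<2$ & circular columnar flow, with a linear equation\\
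$n<m=1$, $F\ne0$ & three-dimensional flow on the cylinders $|x_h|={\rm const}$\\
$2n=m+1$ & three-dimensional viscous quasi-geostrophic flow\\
$2n>m+1$ & horizontal flow in layers coupled by viscosity\\
\hline
\end{tabular}
\end{center}

Thus the Taylor-Proudman theorem holds exactly in the first two lines (Corollary
\ref{c:TP}). Theorem \ref{th:baro} settles the same range for barotropic fluids with
$\gamma>3/2$. There the line $2n=m+1$ plays no role, and the restriction $m>10$ of
\cite{FGGN} is replaced, for $F=|x_h|^2$, by the sharp one $m>3/2$.

As in \cite{LM,GSR,Sb}, we use compensated compactness rather than dispersion.
However, we do not regularise the wave system in space, which would create large
commutators with its variable coefficients. We take the Fourier transform in time
and argue by contradiction, as in Tartar's proof of the quadratic theorem \cite{Ta}.
A reduction to waves of a single time frequency was used for the low Mach number
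limit by M\'etivier and Schochet \cite{MS}. We then show that such a wave exerts no
force on the slow motion, by testing its equation against its Lie bracket with the
slow test field. This cancellation is of the same nature as the non-acceleration and
wave-action identities of geophysics \cite{AM}, and as the absence of fast-fast-slow
interactions in \cite{EM}. The argument is local, so the domains need not expand
faster than sound, as they do in \cite{Sb}.

\subsection{Overview of the contents}

Section \ref{s:result} contains the hypotheses and the statements. Section
\ref{s:sing} gives the uniform bounds and the linear analysis. Section \ref{s:conv}
deals with the non-linear terms and completes the proof of the main theorem. Section
\ref{s:baro} treats the barotropic system.

\section{The Navier-Stokes-Fourier system}\label{s:result}

\subsection{Setting of the problem}

\subsubsection{Primitive system}

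Throughout the paper we write
\[
\delta=\ep^m,\qquad \lambda=\ep^{m-1},\qquad b=\ep^{2(m-n)},\qquad
\Phi_\ep=\lambda^2F+b\,G .
\]
We denote by $\lambda_0,b_0\in\{0,1\}$ the limits of $\lambda,b$, and put
$\Phi_0=\lambda_0F+b_0G$. Note that $\lambda_0F\ne0$ means $m=1$ and $F\neq0$. Let
$\Omega_\ep$ be smooth bounded domains with
$\B_{L_\ep}\subset\Omega_\ep\subset\Omega$ and $L_\ep\to\infty$. In $\Omega_\ep$ we
consider
\begin{equation}\label{NSF}
\begin{aligned}
&\p_t\vr_\ep+\dv(\vr_\ep u_\ep)=0,\\
&\p_t(\vr_\ep u_\ep)+\dv(\vr_\ep u_\ep\otimes u_\ep)+\frac1\ep\,e_3\times\vr_\ep u_\ep
+\frac1{\delta^2}\nabla p(\vr_\ep,\vt_\ep)
=\dv\mathbb S_\ep+\frac{\vr_\ep}{\delta^2}\nabla\Phi_\ep,\\
&\p_t\big(\vr_\ep s(\vr_\ep,\vt_\ep)\big)+\dv\big(\vr_\ep s(\vr_\ep,\vt_\ep)u_\ep\big)
-\dv\Big(\frac{\kappa(\vt_\ep)}{\vt_\ep}\nabla\vt_\ep\Big)=\sigma_\ep ,
\end{aligned}
\end{equation}
together with the conservation of total energy. The boundary conditions are complete
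slip and zero heat flux. The stress is
$\mathbb S_\ep=\mu(\vt_\ep)(\nabla u_\ep+{}^t\nabla u_\ep-\frac23\dv u_\ep\,{\rm Id})
+\eta(\vt_\ep)\dv u_\ep\,{\rm Id}$, and $\sigma_\ep$ is a measure such that
\begin{equation}\label{sigma}
\sigma_\ep\ge\frac{\delta^2}{\vt_\ep}\,\mathbb S_\ep:\nabla u_\ep
+\frac{\kappa(\vt_\ep)}{\vt_\ep^2}|\nabla\vt_\ep|^2 .
\end{equation}

\subsubsection{Structural restrictions}

These are the ones of \cite{FN,Sb}. With $a>0$ and $y=\vr\,\vt^{-3/2}$,
\[
p=\vt^{5/2}P(y)+\frac a3\vt^4,\qquad
e=\frac{3\vt^{5/2}}{2\vr}P(y)+\frac{a\vt^4}{\vr},\qquad
s=S(y)+\frac{4a\vt^3}{3\vr},
\]
where $S'(y)=-\frac32\big(\frac53P(y)-yP'(y)\big)y^{-2}$. The function
$P\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies $P(0)=0$, $P'>0$ on $[0,\infty)$,
$0<\frac53P(y)-yP'(y)\le Cy$ for $y>0$, and $P(y)y^{-5/3}\to P_\infty>0$ at infinity.
The transport coefficients are $C^1$. The ratios $\mu/(1+\vt)$ and $\kappa/(1+\vt^3)$
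lie between positive constants, and $0\le\eta\le C(1+\vt)$.

\subsubsection{Equilibrium states}

Fix $\ot>0$. The static density $\tr_\ep$ and its limit $\tr$ are defined by
\begin{equation}\label{static}
\int_1^{\tr_\ep}\frac{\p_\vr p(y,\ot)}{y}\,dy=\Phi_\ep,\qquad
\int_1^{\tr}\frac{\p_\vr p(y,\ot)}{y}\,dy=\Phi_0 .
\end{equation}
As a function of its upper limit, the integral is a $C^2$ diffeomorphism of
$(0,\infty)$ onto $\R$. Hence $\tr_\ep$ is positive, it solves
$\nabla p(\tr_\ep,\ot)=\tr_\ep\nabla\Phi_\ep$, and $\tr_\ep\to\tr$ in
$C^2_{\rm loc}(\overline\Omega)$. Consider the positive coefficients
\[
k=\frac1{\p_\vr p},\qquad \alpha=\frac{\p_\vt p}{\vr\,\p_\vr p},\qquad
c=\p_\vt s+\frac{\alpha^2}{k}.
\]
We write $k,\alpha,c$ for their values at $(\tr,\ot)$, and $k_\ep,\alpha_\ep,c_\ep$
for their values at $(\tr_\ep,\ot)$. The latter are $C^1$ functions of $\Phi_\ep$ and
converge to the former in $C^1_{\rm loc}(\overline\Omega)$. By \eqref{static} and
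Maxwell's relation $\p_\vr s=-\p_\vt p/\vr^2$,
\begin{equation}\label{grad}
\nabla\tr_\ep=\tr_\ep k_\ep\nabla\Phi_\ep,\qquad
\nabla s(\tr_\ep,\ot)=-\alpha_\ep\nabla\Phi_\ep .
\end{equation}

A \emph{state} is a triplet $V=(v,q,\Theta)$ of velocity, reduced pressure and
temperature fluctuations. Its density and entropy fluctuations are
\begin{equation}\label{rU}
r=\tr\,(kq-\alpha\Theta),\qquad \Upsilon=c\,\Theta-\alpha q .
\end{equation}
Equivalently, $\tr q=\p_\vr p\,r+\p_\vt p\,\Theta$ and
$\Upsilon=\p_\vr s\,r+\p_\vt s\,\Theta$. For a second state $X=(w,\pi,\xi)$ we set
\[
(V,X)=\int\big(\tr\,v\cdot w+r\,\pi+\tr\,\Upsilon\xi\big)\,dx .
\]
This form is symmetric and positive definite, because $kc>\alpha^2$. The same form
built with $\tr_\ep,k_\ep,\alpha_\ep,c_\ep$ is denoted by $(\cdot,\cdot)_\ep$.

\subsubsection{Initial data and finite energy weak solutions}\label{sss:data}

Let $H=\vr(e-\ot s)$ and
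$\mc E_\ep(\vr,\vt)=H(\vr,\vt)-(\vr-\tr_\ep)\p_\vr H(\tr_\ep,\ot)-H(\tr_\ep,\ot)$. The
initial data are $\vr_{0,\ep}=\tr_\ep+\delta r_{0,\ep}$,
$\vt_{0,\ep}=\ot+\delta\Theta_{0,\ep}$ and $u_{0,\ep}$. We assume that $r_{0,\ep}$ and
$\Theta_{0,\ep}$ are bounded in $L^\infty(\Omega_\ep)$, and that
\[
\int_{\Omega_\ep}\Big(\frac12\vr_{0,\ep}|u_{0,\ep}|^2
+\frac1{\delta^2}\mc E_\ep(\vr_{0,\ep},\vt_{0,\ep})\Big)dx\le E_0 .
\]
The ill-prepared data of \cite{Sb} satisfy these conditions. After extraction,
$(u_{0,\ep},r_{0,\ep},\Theta_{0,\ep})\weak(u_0,r_0,\Theta_0)$ in $L^2(\B_l)$ for every
$l$. Through \eqref{rU} this defines a state $W_0=(u_0,q_0,\Theta_0)$.

We work with the global weak solutions given by \cite[Theorem 3.1]{FN}. They satisfy
the three equations \eqref{NSF}, with their initial data, against test functions
which are $C^1$ up to the boundary (and tangent to it, for the momentum equation).
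They also satisfy \eqref{sigma} and, for almost every $t>0$, the dissipation
inequality
\begin{equation}\label{diss}
\int_{\Omega_\ep}\Big(\frac12\vr_\ep|u_\ep|^2
+\frac1{\delta^2}\mc E_\ep(\vr_\ep,\vt_\ep)\Big)(t)\,dx
+\frac{\ot}{\delta^2}\,\sigma_\ep\big([0,t]\times\overline\Omega_\ep\big)\le E_0 .
\end{equation}

\subsection{Main results}

We distinguish three regimes. To each of them we attach a potential $\Psi$ and a
class of \emph{admissible} pairs $\phi,\zeta\in C_c^\infty(\overline\Omega)$:
\[
\begin{array}{llll}
{\rm(I)} & 2n<m+1: &\quad \Psi=\lambda_0F, &\quad \p_3\phi=0;\\
{\rm(II)} & 2n=m+1: &\quad \Psi=\lambda_0F+G, &\quad \zeta=\phi;\\
{\rm(III)} & 2n>m+1: &\quad \Psi=G, &\quad \zeta=0.
\end{array}
\]
Regime (III) forces $m>1$. An admissible pair generates the test state
\[
X[\phi,\zeta]=\Big(\np\phi+\lambda_0\nabla\zeta\times\nabla F,\ \ \lambda_0\phi,\ \
\frac{\p_3\zeta}{\alpha}\Big).
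\]
Let $\Ka$ be the set of these states, and let $\Kr$ be the subset generated by pairs
with $D\phi=D\zeta=0$ on $\p\Omega$. The strength of the centrifugal force is
measured by
\[
\beta=\lim_{\ep\to0}\ep^{\max\{m-2,\,2n-3\}}\in\{0,1,\infty\}\quad\text{if }F\ne0,
\qquad\qquad\beta=0\quad\text{if }F=0 .
\]
We set $\mc K=\Kr$ if $\beta=\infty$, and $\mc K=\Ka$ otherwise. Observe that
$\lambda_0F\ne0$ implies $\beta=\infty$.

Put $\bar\mu=\mu(\ot)$ and $\bar\kappa=\kappa(\ot)/\ot$. For $V=(v,q,\Theta)$ and
$X=X[\phi,\zeta]=(w,\pi,\xi)$ we define
\begin{gather*}
\mc D(V,X)=\int\big(\bar\mu\,\nabla v:\nabla w+\bar\kappa\,\nabla\Theta\cdot\nabla\xi\big),
\qquad
\mc Q_X(V)=\re\int\tr\,\big(v\cdot(v^*\cdot\nabla w)+\Upsilon\,v^*\cdot\nabla\xi\big),\\
\mc B(V,X)=\int\alpha\,(\xi v-\Theta w)\cdot\nabla F\quad\text{in (I), (II)},\qquad
\mc B(V,X)=\big[\tr\,\phi\,v\cdot\nabla F\big]\quad\text{in (III)} .
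\end{gather*}

\begin{theorem}\label{th:main}
Let $m\ge1$, $0\le n\le m$, and $F=0$ or $F=|x_h|^2$. Let $(\vr_\ep,u_\ep,\vt_\ep)$ be
weak solutions of \eqref{NSF} as in Paragraph \ref{sss:data}. Along a subsequence,
for all $T,l>0$,
\[
\frac{\vr_\ep-\tr_\ep}{\ep^m}\overset{*}{\weak}r\ \text{ in }L^\infty_TL^{5/3}(\B_l),
\qquad
u_\ep\weak U\ \text{ and }\ \frac{\vt_\ep-\ot}{\ep^m}\weak\Theta\ \text{ in }L^2_TH^1(\B_l).
\]
For any such limit, define $q$ by \eqref{rU} and put $W=(U,q,\Theta)$. Then
$(W,W)\le2E_0$ for almost every $t$, and the following properties hold.
\begin{enumerate}
\item[(a)] For almost every $t$, one has $\dv U=0$, $U\cdot\nabla\Psi=0$, and $U_3=0$
on $\p\Omega$. In regimes {\rm(I)} and {\rm(II)} there is a function $\psi$ such that
\[
e_3\times U+\nabla\psi+\alpha\,\Theta\,\nabla\Psi=0,\qquad q=\lambda_0\psi .
\]
In regime {\rm(III)}, $q=\Theta=0$.
\item[(b)] If $\beta=\infty$, then for almost every $t$
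\begin{equation}\label{rad}
U\cdot\nabla F=0\ \text{ on }\p\Omega,\qquad\text{and, in regime {\rm(I)},}\qquad
D\langle\Theta\rangle=0 .
\end{equation}
\item[(c)] For every $X\in\mc K$, the function $t\mapsto(W(t),X)$ is locally
absolutely continuous, and
\begin{equation}\label{limit}
\frac{d}{dt}(W,X)+\mc D(W,X)=\mc Q_X(W)+\one_{\{\beta=1\}}\,\mc B(W,X),\qquad
(W,X)_{|t=0}=(W_0,X).
\end{equation}
\end{enumerate}
\end{theorem}

The test space matches the constraints. Indeed, every compactly supported state
$(w,\pi,\xi)$ which satisfies (a) and (b), with $w,\pi,\alpha\xi$ smooth, belongs to
$\mc K$. In (I) and (II) one takes $\phi=\psi$, with $\zeta=\int_0^{x_3}\alpha\xi$ in
(I). In (III) one takes for $\phi$ the stream function of $w$.

\begin{remark}\label{r:explicit}
In differential form, the target problem reads as follows.
\begin{enumerate}
\item \emph{Regime {\rm(I)}, $\beta\le1$.} Here $U=\np\psi(t,x_h)$, $\p_3\Theta=0$ on
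$\p\Omega$, and
\begin{align*}
\p_t\big(\Delta_h\psi-\lambda_0\langle r\rangle\big)+U\cdot\nabla\Delta_h\psi
-\bar\mu\Delta_h^2\psi&=2\beta\alpha\,D\langle\Theta\rangle,\\
\p_t\Upsilon+U\cdot\nabla\Upsilon-\bar\kappa\Delta\Theta&=\beta\alpha\,U\cdot\nabla F .
\end{align*}
For $n=m/2$ we recover the Oberbeck-Boussinesq ($m>1$) and quasi-geostrophic ($m=1$)
limits of \cite{Sb}.
\item \emph{Regime {\rm(I)}, $F\ne0$, $1<m<2$.} The same equations hold with zero
right-hand sides and with $\psi$ and $\langle\Theta\rangle$ radial. So the first one
is linear. Initially, $\Delta_h\psi$ and $\langle\Upsilon\rangle$ are the angular
averages of $\curl_h\langle u_0\rangle$ and $\langle\Upsilon_0\rangle$.
\item \emph{Regime {\rm(I)}, $F\ne0$, $m=1$.} The function $q=q(t,x_h)$ is radial,
$U\cdot x_h=0$, and $\p_3U=\alpha\nabla\Theta\times\nabla F$. Temperature variations
drive a vertical motion.
\item \emph{Regime {\rm(II)}.} Here $U=\nabla\psi\times\nabla\Psi$ and
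$\alpha\Theta=\p_3\psi$. For $m>1$, inside $\Omega$,
\[
(\p_t+\np\psi\cdot\nabla)\Big(\Delta_h\psi+\frac{c}{\alpha^2}\p_3^2\psi\Big)
=\Delta\Big(\bar\mu\Delta_h\psi+\frac{\bar\kappa}{\alpha^2}\p_3^2\psi\Big),
\]
and the boundary conditions are contained in \eqref{rad} and \eqref{limit}. The case
$m=n=1$ is the strongly stratified version, with variable coefficients.
\item \emph{Regime {\rm(III)}.} Here $\tr=\tr(x_3)$, $U_3=0$, $\dv_hU=0$ and
\[
\tr\,(\p_tU+U\cdot\nabla_hU)+\nabla_h\Gamma=\bar\mu\,\Delta U
\]
for some pressure $\Gamma$. If $\beta\le1$, the natural boundary condition is
$\bar\mu\,\p_3\curl_hU+\beta\,\tr\,U\cdot\nabla F=0$. If $\beta=\infty$, the flow is
circular on the two plates.
\end{enumerate}
\end{remark}

\begin{corollary}\label{c:TP}
If $2n<m+1$ and $\lambda_0F=0$, then $\p_3U=0$ for all initial data. In every other
case there is a compactly supported $W_0$ for which every limit satisfies
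$\p_3U(t)\ne0$ for almost all small $t>0$.
\end{corollary}

Finally, consider the \emph{barotropic} system. It consists of the first two
equations in \eqref{NSF}, with constant $\mu>0$ and $\eta\ge0$, and with $p=p(\vr)$.
Now $\Omega_\ep=\Omega$ is allowed, and so is the absence of gravity ($b=0$). We
assume that $p\in C^1[0,\infty)\cap C^2(0,\infty)$, $p(0)=0$, $p'>0$ on $(0,\infty)$,
and $p'(\vr)\vr^{1-\gamma}\to p_\infty>0$ at infinity, for some $\gamma>3/2$. If
$b_0=1$ we also assume $\int_0^1p'(y)y^{-1}dy>1$, so that \eqref{static} defines a
positive profile; this is automatic under the hypothesis $p'(0)>0$ of \cite{Sb}.

Let $\mc E_\ep(\vr)$ be defined as before from $H(\vr)=\vr\int_1^\vr p(y)y^{-2}dy$,
and take $r_{0,\ep}$ and $u_{0,\ep}$ as in Paragraph \ref{sss:data}. A finite energy
weak solution is a weak solution which satisfies \eqref{diss} with the last term on
the left replaced by $\int_0^t\int_{\Omega_\ep}\mathbb S_\ep:\nabla u_\ep$.

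\begin{theorem}\label{th:baro}
Let $m\ge1$, $0\le n\le m$, and $F=0$ or $F=|x_h|^2$. Let $(\vr_\ep,u_\ep)$ be finite
energy weak solutions of the barotropic system, and set $A=\langle\tr\rangle$ and
$B=\langle\tr k\rangle$. Along a subsequence, for all $T,l>0$,
\[
u_\ep\weak U=\np\psi\ \text{ in }L^2_TH^1(\B_l),\qquad
\frac{\vr_\ep-\tr_\ep}{\ep^m}\overset{*}{\weak}\lambda_0\,\tr k\,\psi\
\text{ in }L^\infty_TL^{3/2}(\B_l),
\]
where $\psi=\psi(t,x_h)$. The function $\varpi=\dv_h(A\nabla_h\psi)-\lambda_0B\psi$
satisfies, in the weak sense,
\begin{equation}\label{barolim}
\p_t\varpi+\dv_h(A\,\Delta_h\psi\,U)-\mu\Delta_h^2\psi
=\one_{\{m=3/2\}}\,B\,U\cdot\nabla F .
\end{equation}
If $F=0$ or $m\ge3/2$, its initial value is
$\varpi_0=\curl_h\langle\tr u_0\rangle-\lambda_0\langle r_0\rangle$. If $F\ne0$ and
$m<3/2$, then $\psi$ is radial, the non-linear term vanishes, and the initial value
is the angular average of $\varpi_0$.
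\end{theorem}

\section{Analysis of the singular perturbation}\label{s:sing}

From now on we fix $T$ and $l$, and we work on $\B=\B_l$ with $\ep$ small. Constants
may depend on $T$ and $l$. All the potentials $\phi,\zeta$ are taken with support in
$B_l\times[0,1]$. Let $\mc H$ be the Hilbert space of states
$(v,q,\Theta)\in H^1(\B)\times L^2(\B)\times H^1(\B)$ with $v_3=0$ on the plates
$B_l\times\{0,1\}$.

\subsection{Uniform bounds}

Following \cite{FN}, we call \emph{essential} the set where $\vr_\ep/\tr_\ep$ and
$\vt_\ep/\ot$ both lie in $[1/2,2]$, and \emph{residual} its complement. Put
$\mathsf h_\ep=1+\vr_\ep^{5/3}+\vt_\ep^4$. We use the standard coercivity estimate
\begin{equation}\label{coer}
C\,\mc E_\ep(\vr_\ep,\vt_\ep)\ge
\big(|\vr_\ep-\tr_\ep|^2+|\vt_\ep-\ot|^2\big)\one_{\rm ess}+\mathsf h_\ep\one_{\rm res}
\qquad\text{in }\B .
\end{equation}
It holds uniformly for reference densities in a compact subset of $(0,\infty)$; see
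\cite[Proposition 3.2 and Lemma 5.1]{FN} and \cite[Section 2.2.1]{Sb}. Define
\begin{gather*}
R_\ep=\frac{\vr_\ep-\tr_\ep}{\delta},\qquad \Theta_\ep=\frac{\vt_\ep-\ot}{\delta},\qquad
r_\ep=R_\ep\one_{\rm ess},\\
\Pi_\ep=\frac{p(\vr_\ep,\vt_\ep)-p(\tr_\ep,\ot)}{\delta},\qquad
Z_\ep=\vr_\ep\,\frac{s(\vr_\ep,\vt_\ep)-s(\tr_\ep,\ot)}{\delta}.
\end{gather*}
Let $q_\ep$ and $\Upsilon_\ep$ be obtained from $(r_\ep,\Theta_\ep)$ by \eqref{rU},
with the coefficients at level $\ep$. Finally, set
\[
W_\ep=(u_\ep,q_\ep,\Theta_\ep),\qquad
E_\ep=\big(\delta R_\ep u_\ep,\ R_\ep-r_\ep,\ Z_\ep-\tr_\ep\Upsilon_\ep\big).
\]

\begin{lemma}\label{l:bounds}
The family $W_\ep$ is bounded in $L^2_T\mc H$, the family $R_\ep$ is bounded in
$L^\infty_TL^{5/3}$, and $\sigma_\ep$ has mass $O(\delta^2)$. Moreover,
\begin{equation}\label{rem}
\|R_\ep-r_\ep\|_{L^\infty_TL^1}+\|\Pi_\ep-\tr_\ep q_\ep\|_{L^\infty_TL^1}\le C\delta,
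\qquad E_\ep\to0\ \text{ in }L^2_TL^{6/5}.
\end{equation}
If $W_\ep\weak W=(U,q,\Theta)$ for all $T$ and $l$, then $(W,W)\le2E_0$ for almost
every $t$. In that case $\mathbb S_\ep$ and
$\kappa(\vt_\ep)\vt_\ep^{-1}\nabla\Theta_\ep$ converge weakly in $L^1((0,T)\times\B)$,
to the stress of $U$ at temperature $\ot$ and to $\bar\kappa\nabla\Theta$
respectively.
\end{lemma}

\begin{proof}
By \eqref{diss} and \eqref{coer}, $r_\ep$ and $\Theta_\ep\one_{\rm ess}$ are bounded in
$L^\infty_TL^2$, and $\|\mathsf h_\ep\one_{\rm res}\|_{L^\infty_TL^1}\le C\delta^2$.
This bounds $R_\ep$. Put $\Theta_\ep'=\delta^{-1}\log(\vt_\ep/\ot)$. By \eqref{sigma}
and \eqref{diss}, the traceless symmetric gradient of $u_\ep$ is bounded in
$L^2_TL^2$, and so are $\nabla\Theta_\ep$ and $\nabla\Theta'_\ep$. The essential set
fills at least half of $\B$, and on it $u_\ep,\Theta_\ep,\Theta_\ep'$ are bounded in
$L^\infty_TL^2$. The generalised Korn and Poincar\'e inequalities
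\cite[Chapter 10]{FN} then bound these three functions in
$L^2_TH^1\subset L^2_TL^6$. In particular, $\delta R_\ep u_\ep\to0$ in
$L^2_TL^{6/5}$.

On the essential set, Taylor's formula gives
\[
|\Pi_\ep-\tr_\ep q_\ep|+|Z_\ep-\tr_\ep\Upsilon_\ep|\le C\delta\,(r_\ep^2+\Theta_\ep^2)
\le C\delta^{2/3}(r_\ep^2+\Theta_\ep^2)^{5/6}.
\]
On the residual set we have $|q_\ep|+|\Upsilon_\ep|\le C|\Theta_\ep|$. Since
$|S'(y)|\le C/y$, we also have there
\[
|\Pi_\ep|\le\frac C\delta\,\mathsf h_\ep,\qquad
|R_\ep|+|\Theta_\ep|\le\frac C\delta\,\mathsf h_\ep^{5/6},\qquad
|Z_\ep|\le\frac C\delta\,\mathsf h_\ep^{5/6}+C\vr_\ep|\Theta_\ep'| .
\]
Now $\|\mathsf h_\ep^{5/6}\one_{\rm res}\|_{L^\infty_TL^{6/5}}\le C\delta^{5/3}$, and
$\vr_\ep\one_{\rm res}\to0$ in $L^\infty_TL^{3/2}$. This proves \eqref{rem}.

On the essential set the transport coefficients are bounded and converge in measure.
On the residual set the two fluxes are bounded by
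$C\mathsf h_\ep^{1/2}(|\nabla u_\ep|+|\nabla\Theta_\ep|+|\nabla\Theta_\ep'|)$, whose
integral over that set tends to $0$. The convergence of the fluxes follows.

Finally, let $O_\ep=\{|R_\ep|+|\Theta_\ep|\le\delta^{-1/2}\}$. The measure of its
complement in $(0,T)\times\B$ tends to $0$, so $\one_{O_\ep}W_\ep\weak W$ in $L^2$.
The Hessian of $H$ at $(\tr_\ep,\ot)$ is diagonal, with entries $\p_\vr p/\tr_\ep$ and
$\tr_\ep\p_\vt s$. Hence on $O_\ep$ the integrand in \eqref{diss} equals
$\frac12+o(1)$ times that of $(W_\ep,W_\ep)$, uniformly. We conclude by weak lower
semicontinuity, letting $l\to\infty$.
\end{proof}

\subsection{Formulation of the wave system}

Let $\mc T$ be the space of $C^1$ states $X=(w,\pi,\xi)$ with compact support in
$B_l\times[0,1]$ and with $w_3=0$ on the plates. It carries the $C^1$ norm, and
$\|\cdot\|_*$ denotes the dual norm. For $V\in\mc H$ and $X\in\mc T$ we define
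$\Gamma_\ep X=\lambda\,e_3\times w+\nabla\pi+\alpha_\ep\xi\nabla\Phi_\ep$ and
\begin{equation}\label{L}
\mc L_\ep(V,X)=-\frac1\delta\int\tr_\ep\Big(v\cdot\Gamma_\ep X+q\dv w
+(k_\ep q-\alpha_\ep\Theta)\,w\cdot\nabla\Phi_\ep\Big).
\end{equation}
By \eqref{grad}, inside $\B$ the functional $\delta\mc L_\ep(V,\cdot)$ is the
distribution
\begin{equation}\label{Lstrong}
\Big(\tr_\ep\big(\lambda\,e_3\times v+\nabla q+\alpha_\ep\Theta\nabla\Phi_\ep\big),\quad
\dv(\tr_\ep v),\quad-\tr_\ep\alpha_\ep\,v\cdot\nabla\Phi_\ep\Big).
\end{equation}

Let $\chi\in C_c^\infty([0,T))$. We test the momentum equation on $\chi w$, the
entropy equation on $\chi\xi/\delta$, and the mass equation on
$\chi(\pi-s(\tr_\ep,\ot)\xi)/\delta$. Adding the results and using \eqref{static} and
\eqref{grad}, we get
\begin{multline}\label{wave}
-\int_0^T\chi'\Big((W_\ep,X)_\ep+\int E_\ep\cdot X\Big)dt
+\int_0^T\chi\,\mc L_\ep(W_\ep,X)\,dt\\
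=\chi(0)\,\mc I_\ep(X)+\int_0^T\chi\,\big(\mc N_\ep(X)+\mc R_\ep(X)\big)\,dt
+\frac1\delta\langle\sigma_\ep,\chi\xi\rangle ,
\end{multline}
where $\mc I_\ep(X)$ is the initial value of
$\int(\vr_\ep u_\ep\cdot w+R_\ep\pi+Z_\ep\xi)$, and
\begin{align*}
\mc N_\ep(X)&=\int(\vr_\ep u_\ep\otimes u_\ep-\mathbb S_\ep):\nabla w
+\int\Big(Z_\ep u_\ep-\frac{\kappa(\vt_\ep)}{\vt_\ep}\nabla\Theta_\ep\Big)\cdot\nabla\xi,\\
\mc R_\ep(X)&=\int\Big(R_\ep u_\ep\cdot\Gamma_\ep X
+\frac{\Pi_\ep-\tr_\ep q_\ep}{\delta}\dv w
+\frac{R_\ep-r_\ep}{\delta}\,w\cdot\nabla\Phi_\ep\Big).
\end{align*}
By Lemma \ref{l:bounds}, the right-hand side of \eqref{wave} is bounded by
$C\|\chi\|_{L^\infty}\|X\|_{C^1}$. In addition,
\begin{equation}\label{Rbound}
\|\mc R_\ep(X)\|_{L^1(0,T)}\le
C\,\big\|\big(\Gamma_\ep X,\ \dv w,\ w\cdot\nabla\Phi_\ep\big)\big\|_{L^\infty}.
\end{equation}

\subsection{Constraints on the limit dynamics}

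This subsection is linear, and $V_\ep=(v_\ep,q_\ep,\Theta_\ep)$ stands for an
arbitrary sequence of complex states. We set $f=1$ in regimes (I) and (II), $f=0$ in
regime (III), and
\[
\ell=\frac\lambda b=\ep^{2n-m-1},\qquad \Lambda=\frac{\max\{\lambda,b\}}{\delta},\qquad
\nu=\frac{\lambda^2}{\delta}=\ep^{m-2}\ \text{ if }F\ne0,\qquad \nu=0\ \text{ if }F=0 .
\]
Thus $\Lambda$ is the larger of the inertial and buoyancy frequencies, and $\nu$ is the
frequency due to the centrifugal force. We have $\lambda/(\delta\Lambda)\to f$,
$\Phi_\ep/(\delta\Lambda)\to\Psi$ and $\Phi_0=\max\{\lambda_0,b_0\}\Psi$. In
particular, $\tr,k,\alpha,c$ are $C^1$ functions of $\Psi$. They are constant, with
$\tr=1$, in regimes (I) and (II) when $m>1$. We shall often use that, for
$F=|x_h|^2$,
\begin{equation}\label{vec}
\np g\cdot\nabla F=(\nabla g\times\nabla F)_3=-2Dg,\qquad
e_3\times(\nabla g\times\nabla F)=-\p_3g\,\nabla F .
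\end{equation}

A state $V\in\mc H$ is called \emph{balanced} if, for some $\psi\in H^1(\B)$,
\begin{equation}\label{bal}
\dv v=0,\quad v\cdot\nabla\Psi=0,\quad
f\,e_3\times v+\nabla\psi+\alpha\Theta\nabla\Psi=0,\quad
\nabla q=\max\{\lambda_0,b_0\}\nabla\psi .
\end{equation}
By \eqref{vec}, every $X[\phi,\zeta]\in\mc K$ is balanced, with $\psi=f\phi$. When
$f=1$, taking the curl in \eqref{bal} gives the thermal wind relation
\begin{equation}\label{wind}
\p_3v=\nabla(\alpha\Theta)\times\nabla\Psi .
\end{equation}

We first approximate the test states. Given an admissible pair, let
$(\phi_\ep,\zeta_\ep)=(\phi+\zeta/\ell,\zeta)$ in regime (I), and
$(\phi_\ep,\zeta_\ep)=(\phi,\ell\phi)$ otherwise. Then
$(\phi_\ep,\zeta_\ep)\to(\phi,\zeta)$ smoothly, and
$\ell\,\p_3\phi_\ep=\p_3\zeta_\ep$. Set
\[
X_\ep^\flat=\Big(\np\phi_\ep,\ \lambda\phi_\ep,\ \frac{\p_3\zeta_\ep}{\alpha_\ep}\Big),
\qquad
X_\ep^\sharp=X_\ep^\flat+\big(\lambda\nabla\zeta_\ep\times\nabla F,\,0,\,0\big).
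\]

\begin{lemma}\label{l:test}
If $X=X[\phi,\zeta]\in\Kr$, then $X_\ep^\sharp\to X$ in $\mc T$ and
$\mc L_\ep(\cdot,X_\ep^\sharp)=0$. If $\lambda_0F=0$ and $X\in\Ka$, then
$X_\ep^\flat\to X$ in $\mc T$ and
\begin{equation}\label{flat}
\mc L_\ep(V,X_\ep^\flat)=-\nu\int\tr_\ep\Big(\p_3\zeta_\ep\,v
+(k_\ep q-\alpha_\ep\Theta)\np\phi_\ep\Big)\cdot\nabla F .
\end{equation}
\end{lemma}

\begin{proof}
Both velocity fields are divergence-free. Since $\lambda=b\ell$, we have
$\Gamma_\ep X_\ep^\flat=\lambda^2\p_3\zeta_\ep\nabla F$, which gives \eqref{flat}. By
\eqref{vec}, $\Gamma_\ep X_\ep^\sharp=0$ and
\[
w_\ep^\sharp\cdot\nabla\Phi_\ep=\lambda^2\,\np(\phi_\ep-\zeta_\ep/\ell)\cdot\nabla F .
\]
The function $\phi_\ep-\zeta_\ep/\ell$ vanishes in regimes (II) and (III). In regime
(I) it equals $\phi$, which is radial for $X\in\Kr$. Finally, $w_\ep^\sharp$ is
tangent to the plates, because $\zeta_\ep$ is radial there.
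\end{proof}

\begin{proposition}\label{p:constr}
Let $\ep\to0$ along a sequence, and let $V_\ep\weak V$ in $\mc H$. Assume that
$\|\mc L_\ep(V_\ep,\cdot)\|_*\le C|\tau_\ep|$, where $\tau_\ep\ne0$ and
$\tau_\ep/\Lambda\to0$. Then $V$ is balanced. In regimes {\rm(I)} and {\rm(II)} with
$F\ne0$, the following also holds.
\begin{enumerate}
\item[(i)] If $m>1$ and $X\in\Ka$, then
$\nu^{-1}\mc L_\ep(V_\ep,X_\ep^\flat)\to-\mc B(V,X)$, and
\begin{equation}\label{Bform}
\mc B(V,X)=\begin{cases}
\displaystyle\alpha\int_{\R^2}\big(\langle\xi\rangle\,v\cdot\nabla F
-2\phi\,D\langle\Theta\rangle\big)\,dx_h&\text{in {\rm(I)}},\\[1.5ex]
[\phi\,v\cdot\nabla F]&\text{in {\rm(II)}}.
\end{cases}
\end{equation}
\item[(ii)] If $\nu/|\tau_\ep|\to\infty$, then $V$ satisfies \eqref{rad} over $B_l$.
\end{enumerate}
\end{proposition}

\begin{proof}
The three distributions \eqref{Lstrong}, divided by $\delta\Lambda\le1$, tend to zero
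in the dual of $C^1$. The last two give $\dv(\tr v)=0$ and $v\cdot\nabla\Psi=0$, hence
$\dv v=0$. The first one shows that $\nabla q_\ep/(\delta\Lambda)$ converges in
distributions to $-f\,e_3\times v-\alpha\Theta\nabla\Psi$. This limit is a gradient
$\nabla\psi$, and \eqref{bal} follows.

If $m>1$, then $q$ is constant, so $\int q\,\np\phi\cdot\nabla F=0$. The limit in (i)
now follows from \eqref{flat}. Next,
$-\int\Theta\,w\cdot\nabla F=-2\int\phi\,D\Theta$. By \eqref{wind}, we have $\p_3v=0$
in regime (I), and $\p_3v\cdot\nabla F=-2\alpha D\Theta$ in regime (II). This proves
\eqref{Bform}.

For (ii) with $m>1$, part (i) gives $\mc B(V,\cdot)=0$ on $\Ka$. By \eqref{Bform},
this is \eqref{rad}. If $m=1$, the relation $v\cdot\nabla\Psi=0$ reduces to
$v\cdot\nabla F=0$ on the plates. In regime (I), \eqref{wind} then gives
$\p_3v_3=-2\alpha D\Theta$, with $\alpha$ independent of $x_3$, and we integrate in
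$x_3$.
\end{proof}

In regime (III), the term with $\nu\Theta_\ep$ in \eqref{flat} may concentrate at the
plates. The next lemma computes its contribution.

\begin{lemma}\label{l:layer}
Consider regime {\rm(III)} with $F\ne0$. Let $V_\ep\weak V$ in $\mc H$, with
$\|\mc L_\ep(V_\ep,\cdot)\|_*\le C$, and let $X\in\Ka$. If $n>3/2$, then
$\mc L_\ep(V_\ep,X_\ep^\flat)\to0$. If $n\le3/2$, then
$\ep^{3-2n}\mc L_\ep(V_\ep,X_\ep^\flat)\to-\mc B(V,X)$.
\end{lemma}

\begin{proof}
By \eqref{flat}, $\mc L_\ep(V_\ep,X_\ep^\flat)=-\nu\ell\,J_\ep(\phi)$, where
$\nu\ell=\ep^{2n-3}$ and
\[
J_\ep(g)=\int\tr_\ep\,\p_3g\;v_\ep\cdot\nabla F
-\frac2\ell\int\tr_\ep k_\ep q_\ep\,Dg+\frac2\ell\int\tr_\ep\alpha_\ep\Theta_\ep\,Dg .
\]
If $g$ vanishes on the plates, the first part of Lemma \ref{l:test}, applied to
$X[g,0]$, gives
$\nu\ell J_\ep(g)=\lambda\ell\,\mc L_\ep\big(V_\ep,(\nabla g\times\nabla F,0,0)\big)$.
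Hence $|J_\ep(g)|\le C\ep\|g\|_{C^2}$.

Choose $\omega\in C_c^\infty([0,1))$ with $\omega(0)=1$ and $\int_0^1\omega=0$. For
$d=\ep^{2/5}$, let
\[
\phi_d=\phi(x_h,0)\,\omega\Big(\frac{x_3}d\Big)+\phi(x_h,1)\,\omega\Big(\frac{1-x_3}d\Big).
\]
Then $J_\ep(\phi-\phi_d)=O(\ep d^{-2})=o(1)$ and $\|\phi_d\|_{L^2}\le Cd^{1/2}$. We
examine the three terms of $J_\ep(\phi_d)$.

After an integration by parts, the first term equals
$[\tr_\ep\phi\,v_\ep\cdot\nabla F]+O(d^{1/2})$. It tends to $\mc B(V,X)$.

For the second term, take $w=k_\ep\phi_d\,x_h^\perp$ in \eqref{L}. This field
satisfies $\dv w=k_\ep D\phi_d$, $w\cdot\nabla\Phi_\ep=0$ and $\|w\|_{C^1}\le C/d$.
Therefore
\[
\int\tr_\ep k_\ep q_\ep D\phi_d=-\delta\,\mc L_\ep\big(V_\ep,(w,0,0)\big)
-\lambda\int\tr_\ep v_\ep\cdot(e_3\times w)=O\big(\lambda(\ep/d+d^{1/2})\big).
\]
As $\ell\ge\lambda$, the second term tends to zero.

For the third term, write $\phi_d=\p_3\Xi_d$ with $\Xi_d=\int_0^{x_3}\phi_d$. Since
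$\omega$ has zero mean, $\Xi_d$ vanishes on both plates and
$\|D\Xi_d\|_{L^2}\le Cd^{3/2}$. Integrating by parts and using the $H^1$ bound on
$\Theta_\ep$, we see that this term is $O(d^{3/2}/\ell)$.

Altogether,
\[
J_\ep(\phi)=\mc B(V,X)+o(1)+O\big(\ep^{3/5}/\ell\big).
\]
If $n\le3/2$, then $2n-m-1\le n-1\le1/2$, so $\ep^{3/5}/\ell\to0$. If $n>3/2$, then
$\nu\ell\to0$, and $\nu\ep^{3/5}\to0$ because $m\ge n>3/2$.
\end{proof}

For $X\in\mc K$, let $X_\ep=X_\ep^\sharp$ if $\beta=\infty$, and $X_\ep=X_\ep^\flat$
otherwise. Notice that $\beta=\lim\nu$ in regimes (I) and (II), and that
$\beta=\lim\nu\ell$ in regime (III). The last three statements, with $\tau_\ep=1$,
give the following.

\begin{corollary}\label{c:slow}
Let $V_\ep\weak V$ in $\mc H$, with $\|\mc L_\ep(V_\ep,\cdot)\|_*\le C$. Then $V$ is
balanced, and it satisfies \eqref{rad} over $B_l$ if $\beta=\infty$. For every
$X\in\mc K$, we have $X_\ep\to X$ in $\mc T$ and
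$\mc L_\ep(V_\ep,X_\ep)\to-\one_{\{\beta=1\}}\mc B(V,X)$.
\end{corollary}

\section{Convergence}\label{s:conv}

In the next two subsections, $X=X[\phi,\zeta]=(w,\pi,\xi)\in\mc K$ is a fixed real
test state.

\subsection{Analysis of the fast waves}

For $\tau\in\R\setminus\{0\}$ and a complex state $V\in\mc H$, put
\[
\mc A_{\ep,\tau}(V)=\big\|\,i\,(V,\cdot)_\ep+\tau^{-1}\mc L_\ep(V,\cdot)\big\|_* .
\]
This measures how far $e^{i\tau t}V$ is from solving the linear wave system. The next
proposition is the key step. No relation between $\tau$ and $\ep$ is assumed in it.

\begin{proposition}\label{p:fast}
Consider sequences $\ep\to0$, $|\tau_\ep|\to\infty$ and $V_\ep\weak V$ in $\mc H$, such
that $\mc A_{\ep,\tau_\ep}(V_\ep)\to0$. Then $\mc Q_X(V)=0$.
\end{proposition}

\begin{proof}
Write $V=(v,q,\Theta)$, and let $r,\Upsilon$ be given by \eqref{rU}. We extract
subsequences freely.

The field $w$ is divergence-free and tangent to the plates, and the coefficients
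$\tr,k,\alpha,c$ are constant along it. Hence
\begin{equation}\label{skew}
\re\int\tr\,v\cdot(w\cdot\nabla v^*)=0,\qquad
\im\int\tr\,(e_3\times v)\cdot(w\cdot\nabla v^*)=0 .
\end{equation}
If $q\in H^1$, the symmetry of $(\cdot,\cdot)$ gives in the same way
\begin{equation}\label{skew2}
\re\int\big(r\,w\cdot\nabla q^*+\tr\,\Upsilon\,w\cdot\nabla\Theta^*\big)=0 .
\end{equation}
We introduce the Lie bracket
\[
z=v^*\cdot\nabla w-w\cdot\nabla v^*\in L^2,\qquad\text{for which}\qquad
z\cdot\nabla\Psi=-w\cdot\nabla(v^*\cdot\nabla\Psi).
\]
Differentiating the balance relation of $X$ in a direction $y$, we get
\begin{equation}\label{diffbal}
f\,e_3\times(y\cdot\nabla w)=-My-\big(y\cdot\nabla(\alpha\xi)\big)\nabla\Psi,\qquad
M=f\nabla^2\phi+\alpha\xi\nabla^2\Psi .
\end{equation}
The matrix $M$ is real and symmetric.

\medskip\noindent\emph{Case 1: $\Lambda/\tau_\ep\to\mathsf a\in\R$.}
If $\delta|\tau_\ep|\to\infty$, then $V=0$, because
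$\|\mc L_\ep(V_\ep,\cdot)\|_*\le C/\delta$. So let $\delta\tau_\ep\to\mathsf d\in\R$.
We pass to the limit in \eqref{Lstrong} as in Proposition \ref{p:constr}, and call
$\nabla g$ the limit of $\nabla q_\ep/(\delta\tau_\ep)$. We obtain $g\in H^1(\B)$ and
\begin{gather}
iv+\mathsf a f\,e_3\times v+\nabla g+\mathsf a\,\alpha\Theta\nabla\Psi=0,\label{eig1}\\
\nabla q=\mathsf d\,\nabla g,\qquad \dv(\tr v)=-i\,\mathsf d\,r,\qquad
\mathsf a\,\alpha\,v\cdot\nabla\Psi=i\Upsilon .\label{eig2}
\end{gather}
We multiply \eqref{eig1} by $\tr z$, integrate, and take the imaginary part. By
\eqref{skew}, the term $iv$ contributes $\re\int\tr\,v\cdot(v^*\cdot\nabla w)$.

For smooth $g$ one has
$z\cdot\nabla g=v^*\cdot\nabla(w\cdot\nabla g)-w\cdot\nabla(v^*\cdot\nabla g)$. Hence
$\int\tr z\cdot\nabla g=-\int\dv(\tr v^*)\,w\cdot\nabla g$, and this extends to
$g\in H^1$ by density. Using \eqref{eig2} and the formula for $z\cdot\nabla\Psi$, we
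find
\[
\int\tr\,z\cdot\big(\nabla g+\mathsf a\,\alpha\Theta\nabla\Psi\big)
=-i\int\big(r^*\,w\cdot\nabla q+\tr\,\Upsilon^*\,w\cdot\nabla\Theta\big).
\]
By \eqref{skew2} this number is real, so it does not contribute.

For the Coriolis term, \eqref{diffbal} gives
\[
f\,(e_3\times v)\cdot(v^*\cdot\nabla w)=v\cdot Mv^*
+\xi\,(v\cdot\nabla\Psi)(v^*\cdot\nabla\alpha)
+\alpha\,(v\cdot\nabla\Psi)(v^*\cdot\nabla\xi).
\]
The first two terms on the right are real, since $\nabla\alpha$ is a real multiple of
$\nabla\Psi$. By \eqref{skew} and \eqref{eig2}, the Coriolis term therefore
contributes $\re\int\tr\,\Upsilon\,v^*\cdot\nabla\xi$. The sum of all contributions is
$\mc Q_X(V)$, which thus vanishes.

\medskip
In the remaining cases $\tau_\ep/\Lambda\to0$. Then $V$ is balanced, by Proposition
\ref{p:constr}. Testing the hypothesis on the exact kernel elements of Lemma
\ref{l:test}, we also get
\begin{equation}\label{orth}
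(V,X')=0\qquad\text{for all }X'\in\Kr .
\end{equation}

\noindent\emph{Case 2: $\tau_\ep/\Lambda\to0$ in regime {\rm(III)}.}
Here $v_3=0$, $\dv_hv=0$ and $\tr=\tr(x_3)$. By \eqref{orth}, $\curl_hv=0$. Since
$\xi=0$, we conclude that
\[
\mc Q_X(V)=-\re\int\tr\,w\cdot(v^*\cdot\nabla v)=-\frac12\int\tr\,w\cdot\nabla|v|^2=0 .
\]

\noindent\emph{Case 3: $\tau_\ep/\Lambda\to0$ in regimes {\rm(I)} and {\rm(II)}.}
Now $f=1$, and \eqref{bal} gives $\psi\in H^2$ and $\nabla q=\lambda_0\nabla\psi$.
Consider the state
\[
Y=(z,\pi',\xi'),\qquad \pi'=-w\cdot\nabla q^*,\qquad
\xi'=v^*\cdot\nabla\xi-w\cdot\nabla\Theta^* .
\]
It lies in $L^2$ and has compact support in $B_l\times[0,1]$. By \eqref{skew} and
\eqref{skew2},
\begin{equation}\label{QY}
\mc Q_X(V)=\re\,(V,Y).
\end{equation}

\emph{Step 1: $Y$ is generated by potentials.} The balance relations of $V$ and $X$
give
\[
\phi':=v^*\cdot\nabla\phi=w\cdot(e_3\times v^*)=-w\cdot\nabla\psi^* .
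\]
So $\phi'\in H^1$ and $\pi'=\lambda_0\phi'$. Formula \eqref{diffbal} also holds for
$(v^*,\Theta^*)$ in place of $(w,\xi)$, with the symmetric matrix
$M'=\nabla^2\psi^*+\alpha\Theta^*\nabla^2\Psi$. Differentiating
$w\cdot(e_3\times v^*)$ and using $v\cdot\nabla\Psi=w\cdot\nabla\Psi=0$, we find
$\nabla\phi'=Mv^*-M'w$. Taking $y=v^*$ and $y=w$ in the two formulas, we then obtain
\begin{equation}\label{Ybal}
e_3\times z+\nabla\phi'+\alpha\xi'\nabla\Psi=0,\qquad z\cdot\nabla\Psi=0 .
\end{equation}
If $F\ne0$ and $X\in\Kr$, then on each plate $\nabla_h\phi=h\nabla F$, with $h$ real,
smooth and radial. We write $N=v\cdot\nabla F$, and we take closures in $L^2$ of the
complexified test spaces. There are three situations.

\smallskip
(A) \emph{Regime {\rm(II)}.} Since $\p_3\Psi=-1$, the relations \eqref{Ybal} determine
$\xi'$ and $z$ from $\phi'$. Hence $Y=X[\phi',\phi']$, which belongs to
$\overline{\Ka}$. If $F\neq0$ and $X\in\Kr$, then $\phi'=hN^*$ on the plates. So, for
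$m>1$, \eqref{Bform} shows that $\mc B(V,Y)=[\,h|N|^2]$ is real. If $V$ satisfies
\eqref{rad}, then $\phi'\in H^1_0(\B)$ and $Y\in\overline{\Kr}$.

\smallskip
(B) \emph{Regime {\rm(I)} with $\lambda_0F=0$.} Here $\Psi=0$, and $v$, $w$ are
horizontal and independent of $x_3$. Thus $Y=(\np\phi',\lambda_0\phi',\xi')$ with
$\phi'=\phi'(x_h)$, and $Y\in\overline{\Ka}$. If $F\ne0$ and $X\in\Kr$, then
$w=2h\,x_h^\perp$ and $\nabla\langle\xi\rangle=h_1\nabla F$ with $h_1$ real. Hence
\[
\phi'=hN^*,\qquad \langle\xi'\rangle=h_1N^*-2h\,D\langle\Theta^*\rangle .
\]
By \eqref{Bform},
$\mc B(V,Y)=\alpha\int_{\R^2}\big(h_1|N|^2-4h\re(N^*D\langle\Theta\rangle)\big)$, which
is real. If $V$ satisfies \eqref{rad}, then $\phi'=0$ and $\langle\xi'\rangle=0$.
Approximating $\xi'$ by smooth functions with zero vertical mean, we get
$Y\in\overline{\Kr}$.

\smallskip
(C) \emph{Regime {\rm(I)} with $\lambda_0F\ne0$.} Here $\Psi=F$, $X\in\Kr$, $N=0$ and
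$\phi'=0$. We can write $w=\nabla(\zeta+x_3h)\times\nabla F$. Since $v$ and $w$ are
divergence-free,
\[
z=\curl(w\times v^*)=\nabla\zeta'\times\nabla F,\qquad
\zeta':=v^*\cdot\nabla(\zeta+x_3h).
\]
On the plates, $v_3=N=0$ and $\zeta+x_3h$ is radial, so $\zeta'\in H^1_0(\B)$. By
\eqref{Ybal} and \eqref{vec}, $\alpha\xi'=\p_3\zeta'$. Hence
$Y=X[0,\zeta']\in\overline{\Kr}$.

\smallskip
\emph{Step 2: conclusion.} Suppose first that $\nu/|\tau_\ep|\to\infty$. Then
$\beta=\infty$, so $X\in\Kr$, and $V$ satisfies \eqref{rad} by Proposition
\ref{p:constr}(ii). By Step 1, $Y\in\overline{\Kr}$, and \eqref{orth} gives
$(V,Y)=0$.

Otherwise $\nu/\tau_\ep\to\mathsf b\in\R$. This excludes $\lambda_0F\ne0$, for which
$\nu=\Lambda$. We test the hypothesis on $(X')_\ep^\flat$, and use Proposition
\ref{p:constr}(i), or \eqref{flat} when $F=0$. This yields
\[
i\,(V,X')=\mathsf b\,\mc B(V,X')\qquad\text{for all }X'\in\Ka .
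\]
Both sides are continuous for the $L^2$ norm of $X'$, so we may take $X'=Y$. If
$\mathsf b=0$, then $(V,Y)=0$. If $\mathsf b\ne0$, then $\beta=\infty$ and $X\in\Kr$.
By Step 1, $\mc B(V,Y)$ is real, so $(V,Y)$ is purely imaginary. In every case
\eqref{QY} gives $\mc Q_X(V)=0$.
\end{proof}

\subsection{Convergence of the non-linear convective terms}

\begin{proposition}\label{p:conv}
Let $W_\ep$ be as in Lemma \ref{l:bounds}, with $W_\ep\weak W$ in $L^2_T\mc H$. For
every real $\chi\in C_c^\infty([0,T))$,
\[
\int_0^T\chi\,\mc Q_X(W_\ep)\,dt\longrightarrow\int_0^T\chi\,\mc Q_X(W)\,dt .
\]
\end{proposition}

\begin{proof}
The Hermitian form $\mc Q_X$ is bounded on $\mc H$. It is also weakly sequentially
continuous, because each of its terms contains a factor $v$, and $H^1(\B)$ is
compactly embedded in $L^2(\B)$. We claim that for every $\theta>0$ there is
$C_\theta$ such that
\begin{equation}\label{tartar}
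|\mc Q_X(V)|\le\theta\|V\|_{\mc H}^2+C_\theta\,\mc A_{\ep,\tau}(V)^2
\qquad\text{for all }V\in\mc H,\ \ \ep\le1/C_\theta,\ \ |\tau|\ge C_\theta .
\end{equation}
If not, there are $\ep_j\to0$, $|\tau_j|\to\infty$ and $\|V_j\|_{\mc H}=1$ with
$|\mc Q_X(V_j)|>\theta+j\,\mc A_{\ep_j,\tau_j}(V_j)^2$. Then
$\mc A_{\ep_j,\tau_j}(V_j)\to0$, and a weak limit point $V$ satisfies
$|\mc Q_X(V)|\ge\theta$. This contradicts Proposition \ref{p:fast}.

Let $V_\ep(\tau)=\int_0^Te^{-i\tau t}\chi W_\ep\,dt$, and define $V(\tau)$ and
$\widehat E_\ep(\tau)$ from $W$ and $E_\ep$ in the same way. Using \eqref{wave} with
$\chi e^{-i\tau t}$ in place of $\chi$, we get
\[
\mc A_{\ep,\tau}\big(V_\ep(\tau)\big)\le\frac{C}{|\tau|}
+C\,\|\widehat E_\ep(\tau)\|_{H^1(\B)'} .
\]
Since $L^{6/5}\subset H^1(\B)'$, the last term tends to zero in $L^2(d\tau)$, by
\eqref{rem} and Plancherel's theorem. Hence, for $K\ge C_\theta$, \eqref{tartar} gives
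\[
\limsup_{\ep\to0}\int_{|\tau|>K}\big|\mc Q_X(V_\ep(\tau))\big|\,d\tau
\le C\theta+\frac{C\,C_\theta}{K}.
\]
On the other hand, $V_\ep(\tau)$ is uniformly bounded in $\mc H$, and
$V_\ep(\tau)\weak V(\tau)$ for each $\tau$. By dominated convergence,
$\int_{-K}^K\mc Q_X(V_\ep)\,d\tau\to\int_{-K}^K\mc Q_X(V)\,d\tau$. We let
$K\to\infty$ and then $\theta\to0$. Plancherel's theorem gives the assertion with
$\chi^2$ in place of $\chi$. Finally, every test function is a difference of two
squares of test functions.
\end{proof}

\subsection{The limit dynamics}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{l:bounds} and a diagonal extraction give the stated convergences and the
energy bound.

Let $\chi\in C_c^\infty([0,T))$ and $V_\ep=\int_0^T\chi W_\ep\,dt$. By \eqref{wave},
$\|\mc L_\ep(V_\ep,\cdot)\|_*\le C$. So Corollary \ref{c:slow} applies to
$V=\int_0^T\chi W\,dt$. The conditions \eqref{bal} and \eqref{rad} define closed
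subspaces of $\mc H$, and $\chi$ is arbitrary. Hence $W(t)$ is balanced for almost
every $t$, and (b) holds.

In regimes (I) and (II) with $m=1$, we can take $\psi=q$. In the same regimes with
$m>1$, $q(t)$ is constant. In regime (III), \eqref{bal} shows that $q(t)$ and
$\Theta(t)$ depend on $x_3$ only. In the last two cases the functions in question
vanish, because the energy is finite. This proves (a).

To prove (c), we insert in \eqref{wave} the states $X_\ep\to X$ of Corollary
\ref{c:slow}. The singular term tends to
$-\one_{\{\beta=1\}}\int_0^T\chi\,\mc B(W,X)\,dt$. Since $X$ is balanced, the
right-hand side of \eqref{Rbound} for $X_\ep$ tends to zero. The terms containing
$E_\ep$ and $\sigma_\ep$ also vanish in the limit, and Taylor's formula gives
$\mc I_\ep(X_\ep)\to(W_0,X)$.

The fluxes in $\mc N_\ep$ are bounded in $L^1$, so we may replace $X_\ep$ by $X$
there. By \eqref{rem} and the bound on $u_\ep$ in $L^2_TL^6$, the convective part of
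$\mc N_\ep(X)$ differs from $\mc Q_X(W_\ep)$ by $o(1)$ in $L^1(0,T)$. Proposition
\ref{p:conv} applies to it. The diffusive part converges to $-\mc D(W,X)$, by Lemma
\ref{l:bounds}. Here we use $\int{}^t\nabla U:\nabla w=0$, which holds for
divergence-free fields tangent to the flat plates. We arrive at
\[
-\int_0^T\chi'\,(W,X)\,dt+\int_0^T\chi\,\Big(\mc D(W,X)-\mc Q_X(W)
-\one_{\{\beta=1\}}\mc B(W,X)\Big)dt=\chi(0)\,(W_0,X),
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:TP}]
If $2n<m+1$ and $\lambda_0F=0$, then $\Psi=0$, and \eqref{wind} gives $\p_3U=0$.

In the other cases, choose $0\ne g\in C_c^\infty(\Omega)$ with zero angular average
and with $\langle\tr g\rangle=0$. Let $X$ be $X[0,g]$, $X[g,g]$ or $X[g,0]$ in regimes
(I), (II) or (III) respectively, and take $W_0=X$. By (c), $(W(t),X)>0$ for almost all
small $t$. It remains to see that (a) and $\p_3U(t)=0$ imply $(W(t),X)=0$. These
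conditions first give $U_3=0$.

If $\lambda_0F\ne0$, then $U\cdot x_h=0$ and $\dv_hU=0$, so $U$ is invariant under
rotations about the axis. The angular and radial components of the balance relation
show in turn that $q$ and $\Theta$ are radial. The average of $X$ over rotations
vanishes, so $(W,X)=0$.

If $\lambda_0F=0$, then $\Psi=G$. We have $\Theta=0$: in regime (II) this follows
from \eqref{wind} and the finiteness of the energy. Hence $\p_3q=0$. When
$\lambda_0=1$ we have $\p_3\tr=-\tr k$. Therefore
\[
(W,X)=\int\tr\,U\cdot\np g-\lambda_0\int q\,\p_3(\tr g)=0 .\qedhere
\]
\end{proof}

\section{The barotropic Navier-Stokes-Coriolis system}\label{s:baro}

\begin{proof}[Proof of Theorem \ref{th:baro}]
We use pairs $V=(v,q)$ and $X=(w,\pi)$, with $r=\tr kq$, and we delete $\Theta$, $\xi$
and $\alpha$ from all the definitions. We now take $f=1$ and $\Lambda=1/\ep$.

\emph{Uniform bounds.} By the convexity of $H$, \eqref{coer} holds with
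$\mathsf h_\ep=1+\vr_\ep^\gamma$. Since $\gamma>3/2$, $R_\ep$ is bounded in
$L^\infty_TL^{3/2}$, and $R_\ep-r_\ep\to0$ in that space. Thus $R_\ep u_\ep$ is bounded
in $L^2_TL^{6/5}$. The rest of Lemma \ref{l:bounds}, identity \eqref{wave} and bound
\eqref{Rbound} follow as before.

\emph{Test states.} Let $\nu'=\ep^{2m-3}$ if $F\ne0$, and $\nu'=0$ if $F=0$. For
$\phi\in C_c^\infty(B_l)$, set
\[
X[\phi]=(\np\phi,\ \lambda_0\phi),\qquad
X_\ep[\phi]=\big(\tr_\ep^{-1}\np(\tr_\ep\phi),\ \lambda\phi\big).
\]
The states $X_\ep[\phi]=(w_\ep,\lambda\phi)$ are bounded in $\mc T$. They converge to
$X[\phi]$ if $\lambda_0F=0$. By \eqref{grad}, $\dv(\tr_\ep w_\ep)=0$ and
$\Gamma_\ep X_\ep[\phi]=-\lambda^3k_\ep\phi\nabla F$. Hence
\begin{equation}\label{Lbaro}
\mc L_\ep(V,X_\ep[\phi])=\nu'\int\tr_\ep k_\ep\,\phi\;v\cdot\nabla F .
\end{equation}
If $\phi$ is radial, then $(\np\phi,\lambda\phi)$ converges to $X[\phi]$ and is
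annihilated by $\mc L_\ep(V,\cdot)$. We let $\mc K$ consist of the $X[\phi]$, with
$\phi$ radial if $\nu'\to\infty$, and arbitrary otherwise. Their velocities are
divergence-free and tangent to the level sets of $\Phi_0$.

\emph{Constraints.} Let $V_\ep\weak V$ with
$\|\mc L_\ep(V_\ep,\cdot)\|_*\le C|\tau_\ep|$ and $\ep\tau_\ep\to0$. From
\eqref{Lstrong} we get $e_3\times v+\nabla\psi=0$, $\nabla q=\lambda_0\nabla\psi$ and
$\dv(\tr v)=0$. So $\psi=\psi(x_h)$ and $v_h=\np\psi$. If
$\nu'/|\tau_\ep|\to\infty$, which is always the case when $\lambda_0F\ne0$, then
\eqref{Lbaro} gives $v\cdot\nabla F=0$. In all cases, therefore,
$v_h\cdot\nabla_h\tr=0$. It follows that $\p_3(\tr v_3)=0$, and so $v_3=0$.

\emph{Fast waves.} We check Proposition \ref{p:fast} for $X=X[\phi]\in\mc K$. Case 1
of its proof applies as it stands, with the terms containing $\alpha$ deleted. So let
$|\tau_\ep|\to\infty$ and $\ep\tau_\ep\to0$.

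If $\nu'/|\tau_\ep|\to\infty$, then $w=2h\,x_h^\perp$ with $h$ radial, and
$v\cdot\nabla h=0$. Hence $v\cdot(v^*\cdot\nabla w)=2h\,v\cdot(e_3\times v^*)$ is
purely imaginary, and $\mc Q_X(V)=0$.

If $\nu'/\tau_\ep\to\mathsf b\in\R$, then $\lambda_0F=0$, and $A$ and $B$ are
constants. Testing on $X_\ep[\phi']$ with $\phi'$ arbitrary, we get
$A\curl_hv=\lambda_0Bq-i\,\mathsf b\,B\,v\cdot\nabla F$. Consequently,
\[
\mc Q_X(V)=-A\re\int_{\R^2}\curl_hv\;\,v^*\cdot\nabla\phi
=-B\re\int_{\R^2}\big(\lambda_0q-i\,\mathsf b\,v\cdot\nabla F\big)\,v^*\cdot\nabla\phi .
\]
The first term vanishes, because $\lambda_0\re(qv^*)=\frac{\lambda_0}2\np|q|^2$. If
$\mathsf b\ne0$, then $\nu'\to\infty$ and $\nabla\phi=h\nabla F$ with $h$ real, so the
second term vanishes too. Thus Proposition \ref{p:fast} holds, and Proposition
\ref{p:conv} follows from it as before.

\emph{The limit.} The constraints with $\tau_\ep=1$ give $U=\np\psi(t,x_h)$, with
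$\psi$ radial if $\nu'\to\infty$. They also give $q=\lambda_0\psi$, since a constant
$q$ of finite energy vanishes. We pass to the limit in \eqref{wave} as in the proof of
Theorem \ref{th:main}. We use $(\np\phi,\lambda\phi)$ if $\nu'\to\infty$, and
$X_\ep[\phi]$ with \eqref{Lbaro} otherwise. For all $X=X[\phi]\in\mc K$ this gives
\[
\frac d{dt}(W,X)+\mu\int\nabla U:\nabla w
=\mc Q_X(W)-\one_{\{m=3/2\}}\int_{\R^2}B\,\phi\;U\cdot\nabla F,\qquad
(W,X)_{|t=0}=(W_0,X).
\]
Since $(W,X)=-\int_{\R^2}\varpi\,\phi$, this is \eqref{barolim} tested on $\phi$. If
$\nu'\to\infty$, all the terms of \eqref{barolim} are radial. Testing on radial $\phi$
is then enough, and it yields the angular average of $\varpi_0$ as initial value.
\end{proof}

\section*{Future perspectives}

The convergence in Theorems \ref{th:main} and \ref{th:baro} is weak, holds along
subsequences, and comes without a rate. We have not studied uniqueness for the target
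problems, which would give convergence of the whole family. The system found for
$m=1$ and $F\ne0$ seems to deserve a study of its own.

\end{document}
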